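\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
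\newcommand{\Lr}[1]{L^r(\Omega;#1)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stochastic maximal regularity in the deterministic range]{Stochastic maximal regularity with gradient noise in the full deterministic range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the data for which a parabolic system of SPDEs of order $2m$, with noise of order $m$, has a solution of maximal regularity. The coefficients are progressively measurable in time. In space, the drift coefficients have small mean oscillation and the noise coefficients are in $W^{m,\infty}$. Under a stochastic parabolicity condition we prove a two-sided estimate in $L^r(\Omega;E)$, for every UMD function space $E$ on space-time such that the parabolic maximal operator is bounded on $E$ and on its dual. The spaces of noise terms and initial values are explicit and do not depend on the coefficients. This covers $L^p(L^q)$ and $L^q(L^p)$ for all $1<p,q<\infty$, all Muckenhoupt weights, and all moments $0<r<\infty$. It extends the $L^p(L^q)$-theory of Portal and Veraar to the range known for deterministic equations. The main tool is a stochastic Gronwall lemma in Banach function spaces.
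\end{abstract}

\keywords{stochastic PDEs, maximal regularity, gradient noise, VMO coefficients, Banach function spaces, $A_p$-weights}
\subjclass[2020]{Primary: 60H15, Secondary: 35B65, 42B25, 42B37, 46E30}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the following system for a $\C^N$-valued random field on $\R_+\times\R^d$:
\begin{equation}\label{eq:SPDE}
\left\{\begin{aligned}
dU+(\kappa+A(t))U\,dt&=f\,dt+\sum_{n\ge1}\big(B_n(t)U+g_n\big)\,dW_n,\\
U(0)&=u_0.
\end{aligned}\right.
\end{equation}
The $W_n$ are independent Brownian motions, and $A$ and $B_n$ are differential operators of orders $2m$ and $m$ whose coefficients depend on $(t,\omega,x)$. The constant $\kappa\ge0$ only matters on unbounded time intervals. Given a space $E$ of functions of $(t,x)$ and $f\in\Lr E$, we ask for which $u_0$ and $g$ the spatial derivatives of $U$ of order at most $2m$ belong to $\Lr E$.

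\subsection{Deterministic maximal regularity}
Suppose that there is no noise, and that the coefficients are measurable in time and have small mean oscillation in space. Then maximal regularity holds in $L^p(\R_+,w;L^q(\R^d,v))$ for all $p,q\in(1,\infty)$, $w\in A_p$ and $v\in A_q$. This was proved by Dong and Kim \cite{DK}, building on Krylov's sharp function method \cite{Kry07}. We call these exponents and weights the \emph{deterministic range}.

\subsection{SPDEs with gradient noise}
The stochastic theory is usually formulated for $g\in L^p(H^{m,q}(\ell^2))$, and its range is smaller. For instance, the estimate with this norm is false for $p=q<2$. Krylov treated scalar second order equations for $p=q\ge2$ in \cite{Kry99}, and for $p\ge q\ge 2$ with $x$-independent coefficients in \cite{Kry00}. In divergence form he allowed VMO coefficients for $p=q\geq 2$ \cite{Kry09}. For systems see \cite{DLZ,KL}. There the parabolicity condition must in general depend on the moment that is estimated; see also \cite{BV,GHV}.

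Our starting point is the work of Portal and Veraar \cite{PV}. They consider $p>2$, $q\ge2$, $r=p$ and weights $t^\alpha$ with $0\le\alpha<\frac p2-1$, as well as the unweighted case $p=q=2$. They prove maximal regularity in three situations:
\begin{itemize}
\item order $2m$, small mean oscillation, and $B=0$ \cite[Theorem 4.5]{PV};
\item order two, diagonal $B$, and $x$-independent coefficients \cite[Theorem 5.3]{PV};
\item order two, diagonal $B$, uniformly continuous coefficients, and $p=q$ \cite[Theorem 5.4]{PV}.
\end{itemize}
In \cite[Remark 5.9]{PV} they ask whether the last result holds for $p\neq q$ and for VMO coefficients. Agresti and Veraar \cite{AV} obtained $p\ne q$, in the same range, for H\"older continuous coefficients on the torus, or on $\R^d$ if the coefficients become constant at infinity.

\subsection{The semigroup approach}
For autonomous $A$ and $B=0$, the $L^p(L^q)$-theory is due to van Neerven, Veraar and Weis \cite{NVW12}, and $A_{p/2}$-weights were included in \cite{LV}. If the time norm is taken inside the space norm, all $q\in(1,\infty)$ are allowed \cite{Ant,NVW15}. More recently, stochastic maximal regularity has been characterized by a square function estimate \cite{LR}, and optimal noise and trace spaces for pairs $(A,0)$ have been studied in \cite{Opt}.

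\subsection{New results}
We show that \eqref{eq:SPDE} has maximal regularity in the whole deterministic range, and beyond it, once $g$ is measured in the right norm. Let $E$ be a UMD Banach function space on $\R^{1+d}$ such that the parabolic maximal operator is bounded on $E$ and $E'$. Let $\Delta_j$ be the Littlewood--Paley blocks in $x$, and let $Q_j(t,x)$ be the parabolic dyadic cube of side $2^{-j}$ containing $(t,x)$. Put
\[
\|g\|_{\cG}=\Big\|(t,x)\mapsto\Big(\sum_{j\ge0}\frac{2^{2mj}}{|Q_j(t,x)|}\int_{Q_j(t,x)}|\Delta_jg|^2\Big)^{1/2}\Big\|_E .
\]
There is a similar norm $\cT$ for initial values. Our main result, Theorem \ref{thm:main}, gives for $r>1$ and large $\kappa$
\begin{equation}\label{eq:intro}
\sum_{|\beta|\le2m}\|D^\beta U\|_{\Lr E}+\|f\|_{\Lr E}\eqsim\|u_0\|_{\Lr\cT}+\|f\|_{\Lr E}+\|g\|_{\Lr\cG}.
\end{equation}
With a stronger norm of $U$ on the left, the equivalence also holds for $0<r\le1$. In comparison with \cite{AV,PV}, the following is new.
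\begin{itemize}
\item All $p,q\in(1,\infty)$, all $A_p$- and $A_q$-weights, and both orders of integration are allowed. So are space-time Muckenhoupt weights and variable exponents.
\item The conditions on $u_0$ and $g$ are necessary and sufficient. Even for $p>2$ and $q\ge2$, the space $\cG$ is strictly larger than $L^p(H^{m,q}(\ell^2))$.
\item Noise of top order and VMO drift coefficients are treated together, for systems of any order, without commutation or group assumptions on the $B_n$. In particular both questions in \cite[Remark 5.9]{PV} have a positive answer.
\end{itemize}
If the $B_n$ have skew-Hermitian symbols, as in \cite{PV}, the classical stochastic parabolicity condition suffices for every $E$ and $r$. For general $B_n$ we use a moment-dependent condition, whose order in the case of mixed norms is $\max\{2,p,q,r\}$.

The proof localizes $\Delta_jU$ at scale $2^{-j}$ and derives one scalar It\^o inequality for each dyadic cube. These inequalities are assembled by Theorem \ref{thm:Gronwall}, a lattice-valued relative of Scheutzow's stochastic Gronwall lemma \cite{Sch}. The errors caused by freezing the coefficients are estimated for each fixed $\omega$.

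Several ingredients come from earlier work. The sequence norms are modelled on those of Frazier and Jawerth \cite{FJ}. Freezing at spatial averages, combined with sharp functions, is taken from \cite{DK,Kry07}. The passage from weighted martingale inequalities to UMD lattices is Rubio de Francia's method \cite{RdF}, as used by Zorin-Kranich \cite{ZK}.

\subsection{Other forms of maximal regularity}
Tang and Ye \cite{TY} have recently proved Schauder estimates for scalar equations with gradient noise on the torus. They also freeze the coefficients of each Littlewood--Paley block at a frequency-dependent scale, and then solve the frozen equation explicitly. For divergence form equations with merely measurable coefficients, the tent space results of \cite{PV} were extended in \cite{AP}. We do not consider these settings.

\subsubsection*{Notation}
We put $D=-i\nabla_x$, $\av x=(1+|x|^2)^{1/2}$, and
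\[
\nu=d+2m,\qquad \lambda_j=2^{2mj}.
\]
Functions may take values in a Hilbert space, whose norm is written $|\cdot|$. Functions on $\R_+\times\R^d$ are extended by zero to negative times. The symbols $\lesssim$ and $\eqsim$ denote inequality and equivalence up to constants.

\section{Preliminaries}

\subsection{Function spaces}
A \emph{parabolic cube} of side $\rho$ is a set $Q=I\times Z$, where $Z\subseteq\R^d$ is a cube of side $\rho$ and $I$ is an interval of length $\rho^{2m}$. We write $x_Z$ for the centre of $Z$ and $2^lZ$ for its concentric dilate. Let $M$ be the maximal operator over parabolic cubes, and $M^{(s)}h=(M|h|^s)^{1/s}$. The maximal operators in $t$ alone and in $x$ alone are $M_t$ and $M_x$.

For $j\in\mathbb Z$, let $\cD_j$ be the set of dyadic parabolic cubes of side $2^{-j}$ in $[0,\infty)\times\R^d$. For $s\in[1,\infty]$, with the usual modification if $s=\infty$, put
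\[
\av h_{s,Q}=\Big(\frac1{|Q|}\int_Q|h|^s\Big)^{1/s},\qquad h^{[j,s]}=\sum_{Q\in\cD_j}\av h_{s,Q}\one_Q .
\]
The first notation is also used for sets other than cubes. We write $M^\#$ for the dyadic sharp maximal operator.

The associate space of a Banach function space $E$ is $E'$. For $s>1$, the concavification $E^s$ consists of all $h$ with $|h|^{1/s}\in E$.

\begin{definition}\label{def:adm}
Let $\varrho\in(2,\infty)$. A Banach function space $E$ on $\R^{1+d}$ is \emph{$\varrho$-admissible} if
\begin{enumerate}[\rm(i)]
\item $E$ is UMD, and $M$ is bounded on $E$ and on $E'$;
\item $(E')^{\varrho'}$ is a UMD Banach function space, up to an equivalent norm.
\end{enumerate}
\end{definition}

By a theorem of Rubio de Francia \cite[Theorem 4]{RdF}, if $E$ is UMD then (ii) holds for all sufficiently large $\varrho$. So (ii) only restricts $\varrho$. Admissible spaces are reflexive and have the Fatou property. We put $\|u\|_{W^kE}=\sum_{|\beta|\le k}\|D^\beta u\|_E$.

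\begin{example}\label{ex:adm}
Let $p,q\in(1,\infty)$.
\begin{enumerate}[(1)]
\item If $w\in A_p(\R)$ and $v\in A_q(\R^d)$, then
\[
L^p(\R,w;L^q(\R^d,v))\quad\text{and}\quad L^q(\R^d,v;L^p(\R,w))
\]
are $\varrho$-admissible for $\varrho>\max\{2,p,q\}$. Indeed, $M\le M_tM_x$, and both factors are bounded by the weighted Fefferman--Stein inequality. The space in (ii) is a mixed-norm space with exponents $p'/\varrho'>1$ and $q'/\varrho'>1$.
\item If $w(t,x)$ is an $A_p$-weight for parabolic cubes, then $L^p(\R^{1+d},w)$ is $\varrho$-admissible for $\varrho>\max\{2,p\}$.
\item A variable Lebesgue space $L^{p(\cdot)}$ with $1<\inf p(\cdot)\le\sup p(\cdot)<\varrho$ is $\varrho$-admissible if $M$ is bounded on it and on its dual. For the UMD property see \cite{LVY}.
\end{enumerate}
\end{example}

In the rest of this section $E$ satisfies Definition \ref{def:adm}(i). Then so does $E'$.

\begin{lemma}\label{lem:extrap}
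The following assertions hold.
\begin{enumerate}[\rm(1)]
\item $\|(\sum_j|Mh_j|^2)^{1/2}\|_E\lesssim\|(\sum_j|h_j|^2)^{1/2}\|_E$.
\item There is an $s_E>1$ such that $M^{(s_E)}$ is bounded on $E$.
\item $\|h\|_E\lesssim\|M^\#h\|_E$ for bounded $h$ with bounded support in $[0,\infty)\times\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are classical in $L^2(w)$ for parabolic $A_2$-weights $w$, where the constants and the exponent depend only on a bound for $[w]_{A_2}$; see \cite{CMP} and \cite[Section 2]{DK}. Each has the form $\|h\|\lesssim\|k\|$ with $h,k\ge0$. We recall the extrapolation to $E$.

For $0\ne k\in E$ and $0\le\phi\in E'\setminus\{0\}$, put $\mathcal Rk=\sum_{i\ge0}(2\|M\|_E)^{-i}M^ik$, and define $\mathcal R'\phi$ likewise in $E'$. Then $w=\mathcal R'\phi/\mathcal Rk$ satisfies $[w]_{A_2}\le4\|M\|_E\|M\|_{E'}$. Hence
\[
\int h\phi\lesssim\|k\|_{L^2(w)}\|\phi\|_{L^2(1/w)}\le\Big(\int k\,\mathcal R'\phi\Big)^{1/2}\Big(\int\phi\,\mathcal Rk\Big)^{1/2}\le2\|k\|_E\|\phi\|_{E'}.\qedhere
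\]
\end{proof}

\subsection{Littlewood--Paley decompositions}
Fix a radial $\psi\in C_c^\infty(\R^d)$ with $\psi=1$ for $|\xi|\le1$ and $\psi=0$ for $|\xi|\ge2$, and let $\Psi_j=\psi(2^{-j}D)$. We start the decomposition at an integer $J\ge0$:
\[
\Delta_J=\Psi_J,\qquad\Delta_j=\Psi_j-\Psi_{j-1}\quad(j>J),\qquad\cD=\bigcup_{j\ge J}\cD_j .
\]
\emph{Implicit constants do not depend on $J$ unless we say so.} An \emph{LP family} is a sequence of operators $T_J=\varphi_0(2^{-J}D)$ and $T_j=\varphi(2^{-j}D)$ for $j>J$, where $\varphi_0\in C_c^\infty(\R^d)$ and $\varphi\in C_c^\infty(\R^d\setminus\{0\})$.

Whenever a quantity is indexed by $Q\in\cD$, the symbols $j,I,Z$ in it are determined by $Q=I\times Z\in\cD_j$. For scalars $c=(c_Q)_{Q\in\cD}$ and a dyadic cube $Q_0$, put
\[
Sc=\Big(\sum_{Q}|c_Q|^2\one_Q\Big)^{1/2},\qquad S_{Q_0}c=\Big(\sum_{Q\subseteq Q_0}|c_Q|^2\one_Q\Big)^{1/2}.
\]
For functions $(h_j)_{j\ge J}$ and $s\in[1,\infty]$, put $\|(h_j)\|_{E_s}=\|S(\av{h_j}_{s,Q})\|_E$.

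Let $Q+i$ be the translate of $Q\in\cD_j$ by $i/\lambda_j$ in time, where $i\in\mathbb Z$. We set $c_{Q+i}=0$ if this cube lies at negative times. Lemma \ref{lem:extrap}(1) gives
\begin{equation}\label{eq:shift}
\|S(c_{Q+i})\|_E\lesssim(1+|i|)^\nu\|Sc\|_E .
\end{equation}

We use two spatial averaging operators,
\[
P_jh=2^{jd}\av{2^j\cdot}^{-2\nu}*_x|h|\ \le\ P_j'h=2^{jd}\av{2^j\cdot}^{-\nu-1}*_x|h|\ \lesssim\ M_xh .
\]
For fixed $t$, each of $P_jh$ and $P_j'h$ varies by at most a constant factor on cubes of side $2^{-j}$. For every LP family we have $|T_jh|+P_jT_jh\lesssim P_jh$. If the spatial spectrum of $h$ lies in $\{|\xi|\le2^{j+1}\}$, then $h=\Psi_{j+1}h$, and so
\begin{equation}\label{eq:Bernstein}
|D^\beta h|\lesssim2^{j|\beta|}P_jh .
\end{equation}
Splitting the kernel into dyadic annuli gives, for any $h$ and $Q\in\cD_j$,
\begin{equation}\label{eq:tail}
\av{P_j'h}_{1,Q}\lesssim\sum_{l\ge0}2^{-l(2m+1)}\av h_{1,I\times2^lZ}\lesssim\inf_QMh .
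\end{equation}
Here we used that $I\times2^lZ$ lies in a parabolic cube of $2^{2ml}$ times its measure.

By Minkowski's inequality in $t$ and \eqref{eq:tail}, we have $(P_jh)^{[j,s]}\lesssim P_j(h^{[j,s]})\lesssim M(h^{[j,s]})$. Therefore
\begin{equation}\label{eq:PEs}
\|(P_jh_j)\|_{E_s}\lesssim\|(h_j)\|_{E_s},\qquad s\in[1,\infty].
\end{equation}

The operators $M_x$ and $\Delta_j$ need not be bounded on $E$. The next lemma takes the place of Littlewood--Paley theory in $E$.

\begin{lemma}\label{lem:local}
The following assertions hold.
\begin{enumerate}[\rm(1)]
\item If $H\ge0$ and $\av{S_{Q_0}c}_{1,Q_0}\le\av H_{1,Q_0}$ for all $Q_0\in\cD$, then $\|Sc\|_E\lesssim\|H\|_E$.
\item Let $(T_j)$ be an LP family, and let either $\sigma=1<s<\infty$ or $\sigma=s=2$. If $c_Q=\av{P_jT_jh}_{\sigma,Q}$, then for all $Q_0=I_0\times Z_0\in\cD$,
\[
\av{S_{Q_0}c}_{1,Q_0}\lesssim\sum_{l\ge0}2^{-l(\nu+2m)}\av h_{s,I_0\times2^lZ_0}\lesssim\inf_{Q_0}M^{(s)}h .
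\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By the Fatou property we may assume that $c$ is finitely supported. The hypothesis extends to dyadic cubes of side larger than $2^{-J}$, by splitting them into cubes of $\cD_J$. On any dyadic cube $Q_0$ we have $(Sc)^2=(S_{Q_0}c)^2+k^2$ for a constant $k\ge0$. Hence $|Sc-k|\le S_{Q_0}c$ on $Q_0$. It follows that $M^\#Sc\le2MH$, and Lemma \ref{lem:extrap}(3) applies.

(2): Let $Q_0\in\cD_{j_0}$. We may assume that $h=0$ for $t\notin I_0$. Write $h=h_1+h_2$ with $h_1=\one_{I_0\times2Z_0}h$. Then
\[
\Big\|\Big(\sum_j\big|(P_jT_jh_1)^{[j,\sigma]}\big|^2\Big)^{1/2}\Big\|_{L^s(\R^{1+d})}\lesssim\|h_1\|_{L^s(\R^{1+d})}.
\]
For $\sigma=s=2$ this follows from Young's inequality and Plancherel's theorem. For $\sigma=1$, bound the $j$-th function by $MM_xT_jh_1$ and use the unweighted Fefferman--Stein and Littlewood--Paley inequalities. Thus $h_1$ contributes at most $C\av h_{s,I_0\times2Z_0}$.

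For $x\in Z_0$ and $j\ge j_0$, since $2\nu-d=\nu+2m$,
\[
P_jT_jh_2(t,x)\lesssim P_jh_2(t,x)\lesssim\sum_{l\ge2}2^{-(j-j_0+l)(\nu+2m)}\av{h(t,\cdot)}_{1,2^lZ_0}.
\]
The contribution of $h_2$ is at most $\sum_{j\ge j_0}\av{P_jT_jh_2}_{\sigma,Q_0}$. This proves the first inequality. The second follows from $\av h_{s,I_0\times2^lZ_0}\le2^{2ml}\inf_{Q_0}M^{(s)}h$.
\end{proof}

\subsection{Spaces of solutions and data}
Equations will be understood in the large Hilbert space
\[
\cH=\{u\in\mathcal S'(\R^d;\C^N):\av x^{-2\nu}(1-\Delta)^{-\nu}u\in L^2\}.
\]

\begin{definition}\label{def:spaces}
The spaces $\cU$, $\cG$ and $\cT$ consist, respectively, of those $U\in C([0,\infty);\cH)$, $g\in L^2_{\rm loc}([0,\infty);\ell^2(\cH))$ and $u\in\cH$ for which the following norms are finite:
\begin{gather*}
\|U\|_\cU=\|(\lambda_j\Delta_jU)\|_{E_\infty},\qquad\|g\|_\cG=\|(\lambda_j^{1/2}\Delta_jg)\|_{E_2},\\
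\|u\|_\cT=\|(\lambda_j\one_{[0,1/\lambda_j)}(t)\Delta_ju(x))\|_{E_\infty}.
\end{gather*}
\end{definition}

Clearly $\|U(0)\|_\cT\le\|U\|_\cU$. By \eqref{eq:Bernstein} and \eqref{eq:PEs},
\begin{equation}\label{eq:derU}
\|(2^{j(2m-|\beta|)}\Delta_jD^\beta U)\|_{E_\infty}\lesssim\|U\|_\cU .
\end{equation}

\begin{proposition}\label{prop:spaces}
The following assertions hold.
\begin{enumerate}[\rm(1)]
\item $\|(P_jT_jf)\|_{E_1}\lesssim\|f\|_E$ for every LP family $(T_j)$.
\item $\|U\|_{W^{2m}E}\lesssim\|U\|_\cU$.
\item Different values of $J$ give equivalent norms on $\cU$, $\cG$ and $\cT$.
\item For $T<\infty$, restriction maps $E$, $\cG$ and $\cU$ boundedly into $L^1(0,T;\cH)$, $L^2(0,T;\ell^2(\cH))$ and $C([0,T];\cH)$, respectively, and $\cT\hookrightarrow\cH$. The spaces $\cU$, $\cG$ and $\cT$ are complete.
\end{enumerate}
The constants in {\rm(3)} and {\rm(4)} depend on $J$.
\end{proposition}

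\begin{proof}
(1): Use Lemma \ref{lem:local} with $\sigma=1$ and $s=s_E$.

(2): Choose an LP family of self-adjoint operators with $T_j\Delta_j=\Delta_j$. For $|\beta|\le2m$ and a test function $\phi$,
\begin{align*}
|(D^\beta U,\phi)|&\le\sum_Q|Q|\av{\Delta_jD^\beta U}_{\infty,Q}\av{T_j\phi}_{1,Q}\\
&\le\|(\Delta_jD^\beta U)\|_{E_\infty}\|(T_j\phi)\|_{(E')_1}\lesssim\|U\|_\cU\|\phi\|_{E'}.
\end{align*}
We used \eqref{eq:derU}, the bound $|T_j\phi|\lesssim P_jT_j\phi$ (proved as \eqref{eq:Bernstein}), and (1) for $E'$. Since $E$ is the dual of $E'$, the claim follows.

(3): Let $\Delta_j^0$ denote the blocks for $J=0$. They agree with $\Delta_j$ for $j>J$. Moreover $\Delta_J=\sum_{j\le J}\Delta_j^0$, and $\Delta_j^0=\Delta_j^0(\Delta_J+\Delta_{J+1})$ for $j\le J$. Now use $|\Delta^0_jh|\lesssim P_jh$, \eqref{eq:PEs}, and the elementary bound $h^{[j,s]}\lesssim_JM(h^{[k,s]})$ for $0\le j,k\le J+1$. If $h$ does not depend on $t$, this bound remains true with $h$ cut off to $[0,1/\lambda_j)$ on the left and to $[0,1/\lambda_k)$ on the right. This covers $\cT$.

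(4): Let $J=0$ and $T\in\mathbb N$. Young's inequality gives
\[
\|u\|_\cH\lesssim\|\av x^{-2\nu}u\|_{L^1},\qquad\|\Delta_ju\|_\cH\lesssim2^{-2\nu j}\|\av x^{-2\nu}\Delta_ju\|_{L^2}.
\]
By \eqref{eq:tail}, $\int_0^T\!\int\av x^{-2\nu}|h|\lesssim_T\|h\|_E$. This proves the assertion for $E$. For $s\in\{2,\infty\}$, summing over the cubes of $\cD_j$ in $[0,T)\times\R^d$, it also gives
\[
\|\Delta_ju\|_{L^s(0,T;\cH)}\lesssim2^{-2\nu j}\sum_Q\av{x_Z}^{-2\nu}\av{\Delta_ju}_{s,Q}\lesssim_T2^{-\nu j}\|(\Delta_ju)^{[j,s]}\|_E .
\]
Summation over $j$ proves the other embeddings; for $\cT$ only the cubes meeting $\{t=0\}$ are needed. Completeness now follows from the Fatou property.
\end{proof}

\subsection{Martingale inequalities}
The filtration $(\F_t)$ satisfies the usual conditions, and $W=(W_n)$ is a sequence of independent $(\F_t)$-Brownian motions. Processes are progressively measurable and initial values are $\F_0$-measurable. For $0<r<\infty$, we write $\Lr X$ for those whose $X$-norm has a finite $r$-th moment. For a random variable $\xi$, put $\xi^*=\sup_t\E(|\xi|\mid\F_t)$.

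We use the following known results.
\begin{enumerate}[(M1)]
\item (Lenglart; see \cite{GS}.) Let $X\ge0$ be adapted and right-continuous, and let $H\ge0$ be adapted, continuous and nondecreasing. Suppose that $\E(X_\tau|\F_0)\le\E(H_\tau|\F_0)$ for all bounded stopping times $\tau$. Then $\E\sup_tX_t^\theta\lesssim_\theta\E H_\infty^\theta$ for $0<\theta<1$.
\item (Weighted Doob inequality; see \cite[Section 3.2]{HNVW}.) For $1<s<\infty$ and $0\le w\in L^1(\Omega)$, one has $\E\,w(\xi^*)^s\lesssim_s\E\,w^*|\xi|^s$.
\item (Bourgain, Rubio de Francia; see \cite[Theorem 3.2]{VY}.) If $X$ is a UMD Banach function space and $1<s<\infty$, then $\xi\mapsto\xi^*$, applied pointwise, is bounded on $L^s(\Omega;X)$.
\item Let $X_Q$ be continuous Hilbert space valued local martingales starting at $0$. Then for $0<r<\infty$,
\[
\|S([X_Q]_\infty^{1/2})\|_{\Lr E}\lesssim\|S(\sup_t|X_Q(t)|)\|_{\Lr E}.
\]
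\end{enumerate}
In (M4) it suffices to consider finitely many cubes. For $r>1$ it is then \cite[Theorem 1.1]{VY} in the UMD space $E(\ell^2(\ell^2))$, after localization. The case $r\le1$ follows from this and (M1).

\section{A stochastic Gronwall lemma in Banach function spaces}

In the next theorem the martingale terms are not assumed to be small, and they do not appear in the conclusion.

\begin{theorem}\label{thm:Gronwall}
Let $E$ be $\varrho$-admissible and $0<r<\varrho<\varrho_1<\infty$. For each $Q\in\cD$, let $y_Q,F_Q,G_Q$ be nonnegative processes such that $y_Q^2$ is an It\^o process,
\[
d(y_Q^2)=\Phi_Q\,dt+\Theta_Q\,dW,
\]
with $\Theta_Q=0$ where $y_Q=0$. Assume, with the convention $0/0=0$, that
\begin{equation}\label{eq:GronwallHyp}
\Phi_Q+\frac{\varrho_1-2}4\,\frac{|\Theta_Q|^2}{y_Q^2}\le2F_Qy_Q+G_Q^2 .
\end{equation}
Put $R_Q=y_Q(0)+\int_0^\infty F_Q\,dt+(\int_0^\infty G_Q^2\,dt)^{1/2}$. Then
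\[
\|S(\sup_ty_Q(t))\|_{\Lr E}\lesssim_{E,r,\varrho,\varrho_1}\|S(R_Q)\|_{\Lr E}.
\]
\end{theorem}

\begin{proof}
We may consider finitely many cubes and assume that the right-hand side is finite. Replacing $y_Q$ by $(y_Q^2+\varepsilon^2)^{1/2}$ preserves \eqref{eq:GronwallHyp}, so we may also assume $y_Q\ge\varepsilon>0$. In Steps 1 and 2 we fix $Q$ and omit it from the notation.

\emph{Step 1: Decreasing weights.}
Let $k>0$ be a random variable with $kR\in L^\varrho(\Omega)$. Put $v_t=\inf_{s\le t}\E(k|\F_s)$ and $z=vy$. We claim that
\begin{equation}\label{eq:step1}
\|\sup_tz_t\|_{L^\varrho(\Omega)}\lesssim\|kR\|_{L^\varrho(\Omega)}.
\end{equation}
The process $v$ is adapted, right-continuous and nonincreasing. So It\^o's formula and \eqref{eq:GronwallHyp} give $z^{\varrho_1}\le H+X$, where $X$ is a continuous local martingale starting at $0$ and
\[
H_t=z_0^{\varrho_1}+\frac{\varrho_1}2\int_0^t\big(2z^{\varrho_1-1}vF+z^{\varrho_1-2}v^2G^2\big)\,ds .
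\]
By localization and Fatou's lemma, $z^{\varrho_1}$ and $H$ satisfy the hypothesis of (M1).

Let $\tau=\inf\{t:z_t>z_0+i\}$ and $\bar z=\sup_{t\le\tau}z_t$. Since $z$ only jumps downwards, $\bar z\le z_0+i$. As $z_0=\E(ky(0)|\F_0)$, this shows $\bar z\in L^\varrho(\Omega)$. By Young's inequality, for every $\eta>0$,
\[
H_\tau\le\eta\bar z^{\varrho_1}+C_\eta\Lambda^{\varrho_1},\qquad\Lambda=z_0+\int_0^\infty vF\,dt+\Big(\int_0^\infty v^2G^2\,dt\Big)^{1/2}.
\]
Apply (M1) to the stopped processes with $\theta=\varrho/\varrho_1$, choose $\eta$ small, and let $i\to\infty$. This gives $\|\sup z\|_{L^\varrho}\lesssim\|\Lambda\|_{L^\varrho}$.

For $s>1$, a random variable $\xi\ge0$ and a process $h\ge0$, we have
\[
\Big\|\int_0^\infty\E(\xi|\F_t)h_t\,dt\Big\|_{L^s(\Omega)}\le s\Big\|\xi\int_0^\infty h_t\,dt\Big\|_{L^s(\Omega)}.
\]
Indeed, the pairing of the left integral with $\phi\ge0$ is at most $\E(\phi^*\xi\int h)$, and Doob's inequality applies in $L^{s'}$. Use this with $(\xi,h,s)=(k,F,\varrho)$ and with $(k^2,G^2,\varrho/2)$. Since $v_t\le\E(k|\F_t)$ and $v_t^2\le\E(k^2|\F_t)$, we obtain $\|\Lambda\|_{L^\varrho}\lesssim\|kR\|_{L^\varrho}$. This proves \eqref{eq:step1}.

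\emph{Step 2: Martingale $A_1$-weights.}
Suppose that $\E R<\infty$, and let $0\le w\in L^1(\Omega)$ satisfy $w^*\le C_0w$. With $\phi=w^{1/\varrho'}$ we claim that
\begin{equation}\label{eq:step2}
\E(\phi\sup_ty_t)\lesssim C_0^{1/\varrho'}\E(\phi R).
\end{equation}
We may assume that $\E(\phi R)<\infty$ and, after adding a small constant to $w$, that $w>0$. Take $k=\phi^{1/\varrho}R^{-1/\varrho'}$ in Step 1, so that
\[
(kR)^\varrho=\phi R=wk^{-\varrho'}.
\]
Jensen's inequality gives $1/v_t\le(1/k)^*$. By H\"older's inequality, \eqref{eq:step1} and (M2),
\[
\E(\phi\sup y)\le\|\sup z\|_{L^\varrho}\big(\E\,w((1/k)^*)^{\varrho'}\big)^{1/\varrho'}\lesssim(\E\,\phi R)^{1/\varrho}\big(\E\,w^*k^{-\varrho'}\big)^{1/\varrho'}.
\]
This implies \eqref{eq:step2}.

\emph{Step 3: The case $1<r<\varrho$.}
Let $(\phi_j)\ge0$ have norm one in $L^{r'}(\Omega;E'(\ell^2))$. Since $r'>\varrho'$ and $2>\varrho'$, (M3) shows that $\xi\mapsto\xi^*$ is bounded, say with norm $C_1$, on
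\[
Y=L^{r'/\varrho'}\big(\Omega;(E')^{\varrho'}(\ell^{2/\varrho'})\big).
\]
Let $\xi^0=(\phi_j^{\varrho'})$, $\xi^{i+1}=(\xi^i)^*$, and $(w_j)=\sum_{i\ge0}(2C_1)^{-i}\xi^i$. Then $\|(w_j)\|_Y\lesssim1$, $\phi_j\le w_j^{1/\varrho'}$ and $w_j^*\le2C_1w_j$.

For almost every $(t,x)\in Q\in\cD_j$, apply \eqref{eq:step2} to $y_Q$ with the weight $w_j(t,x)$. Integration and summation give
\[
\E\sum_Q\int_Q\phi_j\sup y_Q\lesssim\E\sum_Q\int_Qw_j^{1/\varrho'}R_Q\lesssim\|S(R_Q)\|_{\Lr E}.
\]
The result follows by duality.

\emph{Step 4: The case $r\le1$.}
Define $R_Q(t)$ like $R_Q$, with integrals over $(0,t)$. Apply Step 3 with $r=2$ to $\one_\Gamma y_Q(\cdot\wedge\tau)$, for $\Gamma\in\F_0$ and a bounded stopping time $\tau$. This shows that
\[
\|S(\sup_{s\le t}y_Q(s))\|_E^2\quad\text{and}\quad C\|S(R_Q(t))\|_E^2
\]
satisfy the hypothesis of (M1). Take $\theta=r/2$.
\end{proof}

\section{Parabolic systems of SPDEs of order $2m$}

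Consider \eqref{eq:SPDE} with
\[
A=\sum_{|\beta|=2m}a_\beta(t,\omega,x)D^\beta,\qquad B_n=\sum_{|\beta|=m}b_{\beta,n}(t,\omega,x)D^\beta .
\]
We write $B=(B_n)_n$ and $b_\beta=(b_{\beta,n})_n$. The symbols are $a(\xi)=\sum a_\beta\xi^\beta$ and $b_n(\xi)=\sum b_{\beta,n}\xi^\beta$. For a coefficient $a$ and a cube $Z\subseteq\R^d$, let $a_Z(t,\omega)$ be its mean over $Z$. The operators with these averaged coefficients are $A_Z$ and $B_Z$.

\begin{assumption}\label{ass}
Let $\varrho\ge2$, $\gamma\in(0,1)$ and $K,\mu,R>0$.
\begin{enumerate}[\rm(1)]
\item The coefficients are $\C^{N\times N}$-valued, and measurable for the product of the progressive $\sigma$-algebra and the Borel $\sigma$-algebra of $\R^d$. Moreover, $|a_\beta|\le K$ and $\|b_\beta(t,\omega,\cdot)\|_{W^{m,\infty}(\R^d;\ell^2)}\le K$.
\item For all $(t,\omega,x)$ and all unit vectors $\xi\in\R^d$ and $\eta\in\C^N$,
\begin{equation}\label{eq:parab}
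2\Re(a(\xi)\eta,\eta)-\sum_n|b_n(\xi)\eta|^2-(\varrho-2)\sum_n\big(\Re(b_n(\xi)\eta,\eta)\big)^2\ge\mu .
\end{equation}
\item For all $\omega$, all $\beta$, and all parabolic cubes $Q=I\times Z\subseteq[0,\infty)\times\R^d$ of side at most $R$, we have $\av{a_\beta-(a_\beta)_Z}_{1,Q}\le\gamma$.
\end{enumerate}
\end{assumption}

If the matrices $b_n(\xi)$ are skew-Hermitian, the last sum in \eqref{eq:parab} vanishes. Then \eqref{eq:parab} is the classical stochastic parabolicity condition, for every $\varrho$. In general it is a condition of the type used in \cite{BV,DLZ,GHV}.

A \emph{solution} of \eqref{eq:SPDE} is a continuous adapted $\cH$-valued process $U$ such that, almost surely, $U\in W^{2m}E$, $BU+g\in L^2_{\rm loc}([0,\infty);\ell^2(\cH))$, and
\[
U(t)=u_0+\int_0^t(f-\kappa U-AU)\,ds+\int_0^t(BU+g)\,dW\quad\text{in }\cH,\qquad t\ge0 .
\]
In the main theorem the norms of Definition \ref{def:spaces} are taken with $J=0$.

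\begin{theorem}\label{thm:main}
Let $\varrho\in(2,\infty)$, let $E$ be $\varrho$-admissible, and let $r\in(0,\varrho)$. There are $\gamma=\gamma(d,m,N,K,\mu,\varrho,r,E)>0$, and $\kappa_0>0$ depending in addition on $R$, with the following property.

Suppose that Assumption \ref{ass} holds and $\kappa\ge\kappa_0$. Let $f\in\Lr E$, let $g$ be an $\ell^2(\cH)$-valued process, and let $u_0$ be $\cH$-valued.
\begin{enumerate}[\rm(1)]
\item Problem \eqref{eq:SPDE} has a solution $U\in\Lr\cU$ if and only if $u_0\in\Lr\cT$ and $g\in\Lr\cG$. This solution is unique, and
\begin{equation}\label{eq:main}
\|U\|_{\Lr\cU}+\|f\|_{\Lr E}\eqsim\|u_0\|_{\Lr\cT}+\|f\|_{\Lr E}+\|g\|_{\Lr\cG}.
\end{equation}
In particular, the right-hand side controls $\|U\|_{\Lr{W^{2m}E}}$.
\item Let $r>1$. If a solution $U\in\Lr{W^{2m}E}$ satisfies $\E\sup_{t\le T}\|U(t)\|_\cH<\infty$ for all $T<\infty$, then $U\in\Lr\cU$ and \eqref{eq:intro} holds.
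\item If $u_0=0$ and $f,g$ vanish on $(0,T)$, then the solution in {\rm(1)} vanishes on $[0,T]$.
\end{enumerate}
The constants depend only on $\kappa$ and on the parameters listed above.
\end{theorem}

By Proposition \ref{prop:spaces}, the solution in (1) satisfies the hypotheses of (2) if $r>1$. The proof needs three lemmas. In them $J\ge0$ is arbitrary again, and the constants do not depend on $J$, $\kappa$, $\gamma$ or $R$.

\begin{lemma}[Frozen coefficients]\label{lem:freeze}
Let $E$ be $\varrho$-admissible, $0<r<\varrho$ and $\kappa\ge\lambda_J$. Suppose that Assumption \ref{ass}{\rm(1),(2)} holds. Let $U$ be a continuous adapted $\cH$-valued process. Assume that for all $j\ge J$ and all dyadic cubes $Z\subseteq\R^d$ of side $2^{-j}$,
\begin{equation}\label{eq:block}
d\Delta_jU+(\kappa+A_Z)\Delta_jU\,dt=f^Z\,dt+(B_Z\Delta_jU+g^Z)\,dW\quad\text{in }\cH,
\end{equation}
where $f^Z$ and $g^Z$ have spatial spectrum in $\{|\xi|\le2^{j+1}\}$. Then
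\[
\|U\|_{\Lr\cU}\lesssim\|U(0)\|_{\Lr\cT}+\big\|S\big(\av{P_jf^Z}_{1,Q}+\lambda_j^{1/2}\av{P_jg^Z}_{2,Q}\big)\big\|_{\Lr E}.
\]
\end{lemma}

\begin{proof}
Choose $\varrho_1>\varrho$ such that \eqref{eq:parab} holds with $(\varrho_1,\mu/2)$ in place of $(\varrho,\mu)$. The left-hand side of \eqref{eq:parab} is concave in the coefficients, so the averaged coefficients satisfy the same inequality. Fix $j$ and $Z$, and write $\lambda=\lambda_j$. In this proof $\|\cdot\|$ denotes the norm of $L^2(\R^d)$.

\emph{Step 1: Localization.}
For $L\ge1$, to be chosen below, put
\[
\chi(x)=2^{jd/2}\av{2^j(x-x_Z)/L}^{-2\nu}.
\]
Uniformly in $L$, we have $\chi(x)\lesssim\av{2^j(x-x')}^{2\nu}\chi(x')$ and $|D^\beta\chi|\lesssim(2^j/L)^{|\beta|}\chi$.

Let $h$ have spectrum in $\{|\xi|\le2^{j+1}\}$, so that $h=\Psi_{j+1}h$. Young's inequality and the product rule give
\begin{equation}\label{eq:chi1}
\|\chi D^\beta h\|\lesssim2^{j|\beta|}\|\chi h\|,\qquad\|D^\beta(\chi h)-\chi D^\beta h\|\lesssim L^{-1}2^{j|\beta|}\|\chi h\|.
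\end{equation}
The Cauchy--Schwarz and Young inequalities give
\begin{equation}\label{eq:chi2}
\sup_Z|h|\lesssim\|\chi h\|\lesssim2^{jd/2}\|\chi h\|_{L^1}\lesssim L^{2\nu}\inf_ZP_jh .
\end{equation}
The implicit constants are independent of $L$.

Put $Y=\chi\Delta_jU$ and $y=y_Z=\|Y\|$. For $j>J$ we have
\begin{equation}\label{eq:invert}
\lambda_j^{1/2}\Delta_j=\sum_{|\beta|=m}T_{j,\beta}D^\beta\Delta_j
\end{equation}
for suitable LP families $(T_{j,\beta})_j$. So Young's inequality and \eqref{eq:chi1} yield $\lambda^{1/2}y\lesssim\||D|^mY\|+L^{-1}\lambda^{1/2}y$. For $j=J$ we have $\kappa\ge\lambda$. Hence, for all $j\ge J$ and all sufficiently large $L$,
\begin{equation}\label{eq:gap}
\lambda y^2\lesssim\kappa y^2+\||D|^mY\|^2 .
\end{equation}

\emph{Step 2: The energy inequality.}
The map $\chi\Psi_{j+1}$ is bounded from $\cH$ to $H^{2m,2}(\R^d)$. Applying it to \eqref{eq:block}, we find
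\[
dY=\big(-(\kappa+A_Z)Y+\chi f^Z+e\big)\,dt+\big(B_ZY+\chi g^Z+e'\big)\,dW .
\]
By \eqref{eq:chi1}, $\|B_ZY\|\lesssim\lambda^{1/2}y$, and the commutator terms satisfy $\|e\|\lesssim L^{-1}\lambda y$ and $\|e'\|\lesssim L^{-1}\lambda^{1/2}y$.

For $V=(V_n)\in\ell^2(L^2)$ put
\[
\mathfrak q(V)=\|V\|^2+(\varrho_1-2)\,y^{-2}\sum_n(\Re(V_n,Y))^2 .
\]
This is a nonnegative quadratic form, bounded by $(\varrho_1-1)\|V\|^2$. By It\^o's formula, $d(y^2)=\Phi\,dt+\Theta\,dW$, where $\Theta=0$ if $y=0$ and
\begin{multline*}
\Phi+\frac{\varrho_1-2}4\,\frac{|\Theta|^2}{y^2}=-2\kappa y^2-2\Re(A_ZY,Y)\\
+2\Re(\chi f^Z+e,Y)+\mathfrak q(B_ZY+\chi g^Z+e').
\end{multline*}
By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
y^{-2}\big(\Re(B_{Z,n}Y,Y)\big)^2\le\int|\widehat Y|^{-2}\big(\Re(b_{Z,n}(\xi)\widehat Y,\widehat Y)_{\C^N}\big)^2\,d\xi .
\]
Therefore parabolicity gives $2\Re(A_ZY,Y)-\mathfrak q(B_ZY)\ge\frac\mu2\||D|^mY\|^2$. The right-hand side of the It\^o identity is thus at most
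\[
-2\kappa y^2-\tfrac\mu2\||D|^mY\|^2+CL^{-1}\lambda y^2+2\|\chi f^Z\|y+C\lambda^{1/2}y\|\chi g^Z\|+C\|\chi g^Z\|^2 .
\]
Now fix $L$ large, and use \eqref{eq:gap} and Young's inequality. For some $c>0$ we obtain
\begin{equation}\label{eq:energy}
\Phi+\frac{\varrho_1-2}4\,\frac{|\Theta|^2}{y^2}\le-2c\lambda y^2+2\|\chi f^Z\|y+C^2\|\chi g^Z\|^2 .
\end{equation}

\emph{Step 3: Summation over cubes.}
For $Q=I\times Z\in\cD_j$, let $t_Q$ be the right endpoint of $I$, and put
\[
y_Q(t)=\lambda e^{-c\lambda(t_Q-t\wedge t_Q)}y_Z(t\wedge t_Q).
\]
By \eqref{eq:energy}, condition \eqref{eq:GronwallHyp} holds with
\[
(F_Q,G_Q)=\one_{\{t<t_Q\}}\lambda e^{-c\lambda(t_Q-t)}\big(\|\chi f^Z\|,\,C\|\chi g^Z\|\big).
\]
Split $(0,t_Q)$ into intervals of length $1/\lambda$ and use \eqref{eq:chi2}. This gives
\[
\lambda\av{\Delta_jU}_{\infty,Q}\lesssim\sup_ty_Q(t),\qquad R_Q\lesssim\sum_{i\ge0}e^{-ci}\rho_{Q-i},
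\]
where
\[
\rho_Q=\lambda\one_{\{0\in I\}}\av{P_j\Delta_jU(0)}_{\infty,Z}+\av{P_jf^Z}_{1,Q}+\lambda^{1/2}\av{P_jg^Z}_{2,Q}.
\]
Theorem \ref{thm:Gronwall}, \eqref{eq:shift} and \eqref{eq:PEs} complete the proof.
\end{proof}

The next two lemmas are deterministic and will be applied for each $\omega$.

\begin{lemma}[Drift commutator]\label{lem:drift}
There is a $\theta=\theta(E)>0$ such that, under Assumption \ref{ass}{\rm(1),(3)} and for $2^JR\ge1/\gamma$,
\[
\big\|S\big(\av{P_j\Delta_j(A-A_Z)U}_{1,Q}\big)\big\|_E\lesssim\gamma^\theta\|U\|_\cU .
\]
\end{lemma}

\begin{proof}
Fix $|\beta|=2m$. Put $a=a_\beta$, $V=D^\beta U$, and
\[
c_Q=\av{P_j\Delta_j((a-a_Z)V)}_{1,Q},\qquad V^\sharp=S(\av{P_j\Delta_jV}_{\infty,Q}).
\]
By Proposition \ref{prop:spaces}(2), \eqref{eq:PEs} and \eqref{eq:derU}, we have $\|V\|_E+\|V^\sharp\|_E\lesssim\|U\|_\cU$. Choose $\theta>0$ and $s>1$ with $1/s=\theta+1/s_E$.

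Fix $Q_0=I_0\times Z_0\in\cD$ and put $\tilde a=a-a_{Z_0}$. We claim that
\begin{equation}\label{eq:osc}
\av{\tilde a}_{1/\theta,\,I_0\times2^lZ_0}\lesssim(2^{l\nu}\gamma)^\theta,\qquad l\ge0 .
\end{equation}
If $2^l>1/\gamma$, this holds because $a$ is bounded. Otherwise $2^lZ_0$ has side at most $R$, and
\[
\av{\tilde a}_{1,I_0\times2^lZ_0}\le(1+2^{ld})\av{a-a_{2^lZ_0}}_{1,I_0\times2^lZ_0}\le(1+2^{ld})2^{2ml}\gamma .
\]
Together with $|\tilde a|\le2K$ this gives \eqref{eq:osc}.

For $Q\subseteq Q_0$ we have $\Delta_j((a-a_Z)V)=\Delta_j(\tilde aV)-\tilde a_Z\Delta_jV$. Hence
\[
c_Q\le\av{P_j\Delta_j(\tilde aV)}_{1,Q}+\av{\tilde a}_{1,Q}\av{P_j\Delta_jV}_{\infty,Q}=:c_Q'+c_Q''.
\]
By Lemma \ref{lem:local}(2), H\"older's inequality and \eqref{eq:osc},
\[
\av{S_{Q_0}c'}_{1,Q_0}\lesssim\sum_{l\ge0}2^{-l(\nu+2m)}(2^{l\nu}\gamma)^\theta\av V_{s_E,I_0\times2^lZ_0}\lesssim\gamma^\theta\inf_{Q_0}M^{(s_E)}V .
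\]
Next, $S_{Q_0}c''\le M(\one_{Q_0}\tilde a)\,V^\sharp$. Since $M$ is bounded on $L^{1/\theta}$, H\"older's inequality and \eqref{eq:osc} give
\[
\av{S_{Q_0}c''}_{1,Q_0}\lesssim\gamma^\theta\inf_{Q_0}M^{(s_E)}V^\sharp .
\]
Apply Lemma \ref{lem:local}(1) to $c$ with $H=C\gamma^\theta(M^{(s_E)}V+M^{(s_E)}V^\sharp)$.
\end{proof}

The noise commutator involves $L^2$-averages in time, which $E$ need not control. The $m$ derivatives of $b$ make up for this.

\begin{lemma}[Noise commutator]\label{lem:noise}
Under Assumption \ref{ass}{\rm(1)},
\[
\big\|S\big(\lambda_j^{1/2}\av{P_j\Delta_j(B-B_Z)U}_{2,Q}\big)\big\|_E\lesssim2^{-J}\|U\|_\cU .
\]
Consequently $\|BU\|_\cG\lesssim\|U\|_\cU$.
\end{lemma}

\begin{proof}
Fix $|\beta_0|=m$. For $k\ge J$ put
\[
b=b_{\beta_0},\qquad V_k=\Delta_kD^{\beta_0}U,\qquad H_k=(\lambda_k^{1/2}V_k)^{[k,\infty]}.
\]
Then $|V_k|\le\lambda_k^{-1/2}H_k$, and $\|H_k\|_E\lesssim\|U\|_\cU$ by \eqref{eq:derU}. In particular $\sum_kV_k$ converges absolutely in $E$. It therefore suffices to prove that
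\begin{equation}\label{eq:ck}
\|Sc^k\|_E\lesssim(1+k-J)2^{-k}\|H_k\|_E,\qquad c_Q^k=\lambda_j^{1/2}\av{P_j\Delta_j((b-b_Z)V_k)}_{2,Q}.
\end{equation}

If $|j-k|\ge4$, then $\Delta_j$ annihilates both $b_ZV_k$ and $(\Psi_{k-3}b)V_k$. In this case
\[
\Delta_j((b-b_Z)V_k)=\Delta_jh_k,\qquad h_k=(b-\Psi_{k-3}b)V_k .
\]
For $|\beta|\le m$ we have $|D^\beta(b-\Psi_{k-3}b)|\lesssim2^{-k(m-|\beta|)}$. With the product rule and \eqref{eq:Bernstein}, this gives
\begin{equation}\label{eq:hk}
|h_k|\lesssim2^{-km}\lambda_k^{-1/2}H_k,\qquad|D^\beta h_k|\lesssim2^{-km}P_kH_k\quad(|\beta|=m).
\end{equation}

\emph{Step 1: The range $j\le k+3$.}
On $Q\in\cD_j$ we have
\[
P_j\Delta_j((b-b_Z)V_k)\lesssim2^{-k}\lambda_k^{-1/2}P_j'H_k .
\]
For $j\le k-4$ this follows from \eqref{eq:hk}. For $|j-k|\le3$ it follows from $2\nu-1\ge\nu+1$ and the Lipschitz bound $|b(x')-b_Z|\lesssim2^{-j}\av{2^j(x-x')}$, valid for $x\in Z$.

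The function $P_j'H_k$ is constant in $t$ on dyadic intervals of length $1/\lambda_k$, and varies by a bounded factor for $x\in Z$. Hence
\[
\av{P_j'H_k}_{2,Q}\lesssim(\lambda_k/\lambda_j)^{1/2}\av{P_j'H_k}_{1,Q}.
\]
By \eqref{eq:tail}, $c_Q^k\lesssim2^{-k}\inf_QMH_k$. There are $k-J+4$ generations in this range, so their contribution satisfies \eqref{eq:ck}.

\emph{Step 2: The range $j\ge k+4$.}
By \eqref{eq:invert}, $c_Q^k\le\sum_{|\beta|=m}\av{P_jT_{j,\beta}\Delta_jD^\beta h_k}_{2,Q}$, and $(T_{j,\beta}\Delta_j)_j$ is an LP family.

Let $Q_0=I_0\times Z_0\in\cD_{j_0}$ with $j_0\ge k+4$. We have
\[
P_kH_k(t,x')\lesssim\av{2^k(x-x')}^{\nu+1}P_k'H_k(t,x).
\]
Apply \eqref{eq:tail} to the cube of $\cD_k$ containing $Q_0$. On that cube $P_k'H_k$ varies by a bounded factor, so
\[
\sup_{I_0\times2^lZ_0}P_kH_k\lesssim2^{l(\nu+1)}\inf_{Q_0}MH_k .
\]
Now use Lemma \ref{lem:local}(2) with $\sigma=s=2$, together with \eqref{eq:hk}. Since $2m>1$, the sum over $l$ converges, and
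\[
\av{S_{Q_0}c^k}_{1,Q_0}\lesssim2^{-km}\inf_{Q_0}MH_k .
\]
Lemma \ref{lem:local}(1), with $k+4$ in place of $J$, completes the proof of \eqref{eq:ck}.

The last assertion follows from $\Delta_jBU=B_Z\Delta_jU+\Delta_j(B-B_Z)U$, \eqref{eq:derU} and \eqref{eq:Bernstein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:spaces}(3) we may work with any fixed $J$. It will be chosen in Step 2.

Let $\cX$ be the space of data $(u_0,f,g)$, quasi-normed by the right-hand side of \eqref{eq:main}. It is complete by Proposition \ref{prop:spaces}(4). Let $\cV$ be the space of $\cH$-valued It\^o processes, $dU=F\,dt+G\,dW$, such that
\[
\|U\|_\cV=\|U\|_{\Lr\cU}+\|F\|_{\Lr E}<\infty .
\]
For $U\in\cV$ put
\[
\cL U=\big(U(0),\ F+\kappa U+AU,\ G-BU\big).
\]
We show that $\cL:\cV\to\cX$ is an isomorphism. This is assertion (1), because $\|\kappa U+AU\|_E\lesssim_\kappa\|U\|_\cU$.

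\emph{Step 1: $\cL$ is bounded.}
In view of Proposition \ref{prop:spaces}(2) and Lemma \ref{lem:noise}, only $G$ remains to be estimated. For $Q\in\cD$, consider the $L^2(Z)$-valued local martingale
\[
X_Q(t)=\lambda_j|Z|^{-1/2}\int_0^t\one_I\,(\Delta_jG)|_Z\,dW .
\]
Then $[X_Q]_\infty^{1/2}=\lambda_j^{1/2}\av{\Delta_jG}_{2,Q}$. The equation for $U$ and \eqref{eq:Bernstein} give
\[
\sup_t\|X_Q(t)\|_{L^2(Z)}\lesssim\lambda_j\av{\Delta_jU}_{\infty,Q}+\av{P_j\Delta_jF}_{1,Q}.
\]
By (M4) and Proposition \ref{prop:spaces}(1), $\|G\|_{\Lr\cG}\lesssim\|U\|_\cV$.

\emph{Step 2: The a priori estimate.}
Let $U\in\cV$ and $\cL U=(u_0,f,g)$. Then \eqref{eq:block} holds with
\[
f^Z=\Delta_jf-\Delta_j(A-A_Z)U,\qquad g^Z=\Delta_jg+\Delta_j(B-B_Z)U .
\]
Suppose that $2^JR\ge1/\gamma$ and $\kappa\ge\lambda_J$. Lemmas \ref{lem:freeze}--\ref{lem:noise}, Proposition \ref{prop:spaces}(1) and \eqref{eq:PEs} yield
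\[
\|U\|_{\Lr\cU}\le C\|\cL U\|_\cX+C(\gamma^\theta+2^{-J})\|U\|_{\Lr\cU},
\]
where $C$ is independent of $J$, $\kappa$, $\gamma$ and $R$. First choose $\gamma$ with $C\gamma^\theta\le\frac14$. Then choose $J$ with $C2^{-J}\le\frac14$ and $2^JR\ge1/\gamma$, and put $\kappa_0=\lambda_J$. Since $\|U\|_{\Lr\cU}<\infty$, we conclude that $\|U\|_\cV\lesssim_\kappa\|\cL U\|_\cX$.

\emph{Step 3: Existence.}
For $\tau\in[0,1]$, let $\cL_\tau$ be the operator associated with the pair
\[
\big((1-\tau)(-\Delta)^m+\tau A,\ \tau B\big).
\]
Since $\tau^2\le\tau$, these pairs satisfy Assumption \ref{ass} with the same $\varrho,\gamma,R$, with $\mu$ replaced by $\min\{\mu,2\}$, and with $K$ enlarged by a constant depending on $d,m,N$. We make the choices in Step 2 for these constants. Then $\|U\|_\cV\lesssim\|\cL_\tau U\|_\cX$ uniformly in $\tau$.

We check that $\cL_0$ is onto. Conjugation by $\av x^{-2\nu}(1-\Delta)^{-\nu}$ turns the operator $(-\Delta)^m$ on $\cH$ into an operator on $L^2$. That operator is $(-\Delta)^m$ plus lower order terms with smooth bounded coefficients. By G{\aa}rding's inequality, $-(-\Delta)^m$ therefore generates a quasi-contractive semigroup on $\cH$.

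Let $(u_0,f,g)\in\cX$. The corresponding mild solution $U$ has a continuous version in $\cH$; see \cite[Chapter 6]{DPZ}. It satisfies \eqref{eq:block} with $f^Z=\Delta_jf$ and $g^Z=\Delta_jg$. By Lemma \ref{lem:freeze}, $U\in\Lr\cU$. Hence $(-\Delta)^mU\in\Lr E$, and summation over $j$ shows that $U\in\cV$ and $\cL_0U=(u_0,f,g)$.

If $\cL_\tau$ is bijective, then
\[
\cL_{\tau'}=\big(1+(\tau'-\tau)(\cL_1-\cL_0)\cL_\tau^{-1}\big)\cL_\tau .
\]
The first factor is invertible on $\cX$ by a Neumann series as soon as $|\tau'-\tau|$ is below a fixed threshold. This also works in the quasi-Banach case $r<1$. After finitely many steps we find that $\cL_1=\cL$ is bijective. This proves (1).

The operator $\cL_0^{-1}$ has property (3), and $\cL_1-\cL_0$ acts pointwise in time. So each Neumann series preserves (3).

\emph{Step 4: Proof of {\rm(2)}.}
Take $J=0$, and put $F=f-\kappa U-AU\in\Lr E$. The local martingale $U-u_0-\int_0^\cdot F\,ds$ has an integrable supremum on bounded intervals, so it is a martingale.

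Let $Q=I\times Z\in\cD_j$, and let $I^+$ be the time interval of $Q+1$. For $(t,x)\in Q$ and $t'\in I^+$,
\[
\Delta_jU(t,x)=\E\Big(\Delta_jU(t',x)-\int_t^{t'}\Delta_jF(s,x)\,ds\,\Big|\,\F_t\Big).
\]
Average over $t'\in I^+$, use \eqref{eq:Bernstein}, and take the supremum over rational $(t,x)\in Q$. This gives $\lambda_j\av{\Delta_jU}_{\infty,Q}\lesssim\xi_Q^*$, where
\[
\xi_Q=\av{P_j(\lambda_j\Delta_jU)}_{1,Q+1}+\av{P_j\Delta_jF}_{1,Q}+\av{P_j\Delta_jF}_{1,Q+1}.
\]
We can write $\lambda_j\Delta_j=\sum_{|\beta|\le2m}\widetilde T_{j,\beta}D^\beta$ with LP families $(\widetilde T_{j,\beta})_j$. So (M3) in $E(\ell^2)$, \eqref{eq:shift} and Proposition \ref{prop:spaces}(1) give
\[
\|U\|_{\Lr\cU}\lesssim\|U\|_{\Lr{W^{2m}E}}+\|f\|_{\Lr E}.
\]
Together with (1) and Proposition \ref{prop:spaces}(2), this proves \eqref{eq:intro}.
\end{proof}

On bounded intervals no damping is needed. Solutions on $[0,T]$ are defined as before, and $\|\one_{[0,T]}U\|_\cU$ is given by the formula in Definition \ref{def:spaces}.

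\begin{corollary}\label{cor:finite}
Let $E$, $r$ and the coefficients be as in Theorem \ref{thm:main}, and let $\kappa=0$ and $T<\infty$. For $u_0\in\Lr\cT$, $f\in\Lr E$ and $g\in\Lr\cG$, problem \eqref{eq:SPDE} has a unique solution on $[0,T]$ with $\E\|\one_{[0,T]}U\|_\cU^r<\infty$. It satisfies
\[
\E\|\one_{[0,T]}U\|_{W^{2m}E}^r\lesssim\E\|\one_{[0,T]}U\|_\cU^r\lesssim_T\E\|u_0\|_\cT^r+\E\|f\|_E^r+\E\|g\|_\cG^r .
\]
\end{corollary}

\begin{proof}
Multiplication by a bounded function of $t$ is bounded for the norms of $E$, $\cG$ and $\cU$. For existence, solve \eqref{eq:SPDE} with $\kappa=\kappa_0$ and data $(u_0,e^{-\kappa_0t}f,e^{-\kappa_0t}g)$, and multiply the solution by $e^{\kappa_0t}$.

Now let $U$ be a solution with zero data, and let $T'<T$. Take a smooth $\zeta$ with $\zeta=1$ on $[0,T']$ and $\zeta=0$ on $[T,\infty)$. Then $\zeta e^{-\kappa_0t}U$ solves the damped problem with data $(0,\zeta'e^{-\kappa_0t}U,0)$. By Theorem \ref{thm:main}(3), it vanishes on $[0,T']$.
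\end{proof}

\begin{remark}
The spaces $\cT$ and $\cG$ do not depend on $(A,B)$. So the data for which \eqref{eq:SPDE} has maximal regularity are exactly those for which the model equation with $A=(-\Delta)^m$ and $B=0$ has it. For the systems considered here, this extends the reduction to a reference operator in \cite[Theorem 3.9]{PV} to the case $B\neq0$.
\end{remark}

\section{Mixed norms and systems of second order}

We now compare $\cT$ and $\cG$ with classical spaces. Throughout this section $J=0$. For the two mixed-norm spaces of Example \ref{ex:adm}(1) we have
\begin{equation}\label{eq:spatial}
\begin{aligned}
\Big\|\Big(\sum_j|M_xh_j|^2\Big)^{1/2}\Big\|_E&\lesssim\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_E,\\
\Big\|\Big(\sum_j\lambda_j|\Delta_jg|^2\Big)^{1/2}\Big\|_E&\lesssim\|g\|_{W^mE}.
\end{aligned}
\end{equation}
For $L^p(L^q)$ these are the classical weighted inequalities in $x$. For $L^q(L^p)$ they follow from the case $q=p$ by extrapolation in the weight $v$; see \cite{CMP}.

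\begin{proposition}[Initial values]\label{prop:trace}
Let $p,q\in(1,\infty)$, $\alpha\in(-1,p-1)$ and $\delta=1-\frac{1+\alpha}p$. Then
\[
\cT=B^{2m\delta}_{q,p}\ \text{ if }E=L^p(|t|^\alpha;L^q),\qquad\cT=F^{2m\delta}_{q,p}\ \text{ if }E=L^q(L^p(|t|^\alpha)).
\]
If $\alpha\ge0$, then in both cases $\cU\hookrightarrow C_b([0,\infty);\cT)$.
\end{proposition}

\begin{proof}
By \eqref{eq:Bernstein} and \eqref{eq:spatial}, the suprema over cubes can be dropped from the norm of $\cT$. For numbers $c_j\ge0$, the discrete Hardy inequality gives
\[
\Big\|\sum_jc_j\one_{[0,1/\lambda_j)}\Big\|_{L^p(t^\alpha)}\lesssim\Big(\sum_j\lambda_j^{-1-\alpha}c_j^p\Big)^{1/p}\lesssim\Big\|\sup_jc_j\one_{[0,1/\lambda_j)}\Big\|_{L^p(t^\alpha)}.
\]
Taking $c_j=\lambda_j\|\Delta_ju\|_{L^q}$ in the first case, and $c_j=\lambda_j|\Delta_ju(x)|$ in the second, identifies $\cT$.

Let $\alpha\ge0$ and $t_0\ge0$, and let $I_j$ be the dyadic interval of length $1/\lambda_j$ containing $t_0$. The sets $I_j\setminus I_{j+1}$ are disjoint, and their $t^\alpha$-measure is at least $c\lambda_j^{-1-\alpha}$. For $t\in I_j$, the square function defining $\|U\|_\cU$ is at least $\lambda_j|\Delta_jU(t_0,x)|$. Hence $\|U(t_0)\|_\cT\lesssim\|U\|_\cU$.

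The same argument and dominated convergence show that the contribution of the indices $j\ge k$ tends to zero as $k\to\infty$, uniformly in $t_0$. Each $\Delta_jU$ is continuous with values in $L^q$, again by dominated convergence. So $U$ is continuous with values in $\cT$.
\end{proof}

\begin{proposition}[Noise terms]\label{prop:noise}
We have $\|g\|_\cG\lesssim\|g\|_{W^mE}$ in each of the following cases, where $w\in A_{p/2}(\R)$ and $v\in A_q(\R^d)$:
\begin{enumerate}[\rm(1)]
\item $E=L^p(w;L^q(v))$ with $p\in(2,\infty)$ and $q\in[2,\infty)$;
\item $E=L^q(v;L^p(w))$ with $p\in[2,\infty)$ and $q\in(1,\infty)$;
\item $E$ is admissible and $M^{(2)}$ is bounded on $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (3) follows from Lemma \ref{lem:local} with $\sigma=s=2$ and \eqref{eq:invert}.

For (1) and (2), let $\mathsf E_j$ denote averaging in $t$ over the dyadic intervals of length $1/\lambda_j$, and put $h_j=\lambda_j|\Delta_jg|^2$. By \eqref{eq:Bernstein} and Minkowski's inequality,
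\[
(\lambda_j^{1/2}\Delta_jg)^{[j,2]}\lesssim M_x\big((\mathsf E_jh_j)^{1/2}\big).
\]
In view of \eqref{eq:spatial}, it suffices to bound $\sum_j\mathsf E_jh_j$ by $\sum_jh_j$. In case (1) the relevant norm is that of $L^{p/2}(w;L^{q/2}(v))$. In case (2) it is that of $L^{p/2}(w)$, for fixed $x$. For $\phi\ge0$,
\[
\int\sum_j(\mathsf E_jh_j)\phi\,dt\le\int\sum_jh_j\,M_t\phi\,dt .
\]
If $p>2$, then $M_t$ is bounded on the corresponding dual space, and the claim follows by duality. If $p=2$, take $\phi=w$ and use $M_tw\lesssim w$.
\end{proof}

\begin{theorem}\label{thm:mixed}
Let $p,q\in(1,\infty)$, $r\in(0,\infty)$, $w\in A_p(\R)$ and $v\in A_q(\R^d)$. Let $E$ be $L^p(w;L^q(v))$ or $L^q(v;L^p(w))$. Suppose that Assumption \ref{ass} holds with $\varrho=\max\{2,p,q,r\}$ and with $\gamma$ sufficiently small. Then the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:finite} hold.

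In particular, let $\kappa=0$, $T<\infty$, $\alpha\in[0,p-1)$, $\delta=1-\frac{1+\alpha}p$ and $E=L^p(|t|^\alpha;L^q)$. Then
\begin{multline*}
\E\|U\|^r_{L^p(0,T,t^\alpha;W^{2m,q})}+\E\|U\|^r_{C([0,T];B^{2m\delta}_{q,p})}\\
\lesssim_T\E\|u_0\|^r_{B^{2m\delta}_{q,p}}+\E\|f\|^r_{L^p(0,T,t^\alpha;L^q)}+\E\|\one_{(0,T)}g\|_\cG^r .
\end{multline*}
\end{theorem}

\begin{proof}
Since the $b_\beta$ are bounded, \eqref{eq:parab} holds with $\mu/2$ for a slightly larger $\varrho$. Now apply Example \ref{ex:adm}(1), Theorem \ref{thm:main}, Corollary \ref{cor:finite} and Proposition \ref{prop:trace}.
\end{proof}

In the range of \cite{PV} we also obtain the mixed space-time regularity proved there.

\begin{corollary}\label{cor:SMR}
Let $p\in(2,\infty)$, $q\in[2,\infty)$ and $\alpha\in[0,\frac p2-1)$, or let $p=q=2$ and $\alpha=0$. Suppose that Assumption \ref{ass} holds with $\varrho=\max\{p,q\}$ and with $\gamma$ sufficiently small. Let $\kappa=0$, $u_0=0$ and $T<\infty$. If the right-hand side below is finite, then \eqref{eq:SPDE} has a unique solution in $L^p(\Omega\times(0,T),t^\alpha;W^{2m,q})$. For every $\theta\in[0,\frac12)$ it satisfies
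\[
\E\|U\|^p_{H^{\theta,p}(0,T,t^\alpha;H^{2m(1-\theta),q})}\lesssim\E\|f\|^p_{L^p(0,T,t^\alpha;L^q)}+\E\|g\|^p_{L^p(0,T,t^\alpha;H^{m,q}(\ell^2))}.
\]
That is, $(A,B)\in{\rm SMR}(p,\alpha,T)$ in the sense of \cite[Definition 3.5]{PV}.
\end{corollary}

\begin{proof}
Existence and the case $\theta=0$ follow from Theorem \ref{thm:mixed} with $r=p$, and from Proposition \ref{prop:noise}.

For any solution in the stated class, all integrals in the equation exist in $L^q$, and $U\in L^p(\Omega;C([0,T];L^q))$ by \cite[Lemma 2.7]{PV}. Uniqueness therefore follows from Theorem \ref{thm:main}(2),(3) and the cut-off argument in Corollary \ref{cor:finite}.

Finally, with $A_0=(1-\Delta)^m$ we have
\[
dU+A_0U\,dt=\big(f+(A_0-A)U\big)\,dt+(BU+g)\,dW .
\]
Both terms on the right are controlled by the case $\theta=0$. For the pair $(A_0,0)$ the asserted estimate is known; see \cite{NVW12} and \cite[Proposition 3.8]{PV}.
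\end{proof}

\begin{remark}\label{rem:PV}
Coefficients given on $[0,T]$ as in \cite{PV} can be extended by $((-\Delta)^m,0)$ for $t>T$. The systems of \cite[Theorem 4.5]{PV} are then the case $B=0$ of Assumption \ref{ass}.

In \cite[Theorems 5.3 and 5.4]{PV} one has $m=1$ and $(B_nu)_k=\sum_j\sigma_{jkn}\partial_ju_k$, with real coefficients in $W^{1,\infty}(\R^d;\ell^2)$. The symbols $b_n(\xi)$ are diagonal and purely imaginary. So \eqref{eq:parab} is the parabolicity condition of \cite[Assumption 5.2]{PV}, for every $\varrho$. Uniform continuity of $a$ in $x$, or more generally a uniform VMO modulus, gives Assumption \ref{ass}(3) for every $\gamma$.

For these systems, Theorem \ref{thm:main} therefore holds for every $E$ satisfying Definition \ref{def:adm}(i) and every $r\in(0,\infty)$. Corollary \ref{cor:SMR} answers the two questions in \cite[Remark 5.9]{PV}. Through \cite[Theorem 3.15]{PV}, it also gives the semilinear versions, for Lipschitz nonlinearities whose top order constants are small.
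\end{remark}

\begin{remark}
Let $\zeta\in L^2(0,1)$, and let $\phi\ne0$ be a Schwartz function with spectrum in the unit ball. Then $g=(\zeta(t)\phi(x),0,0,\dots)$ belongs to $\cG$ for every admissible $E$. So the inclusion in Proposition \ref{prop:noise}(1) is strict.

For general $g\in\cG$, the only time regularity we assert is that contained in the norm of $\cU$, such as the continuity in Proposition \ref{prop:trace}. Also, the necessity in Theorem \ref{thm:main} concerns the data. We do not claim that \eqref{eq:parab} is necessary for each individual system.
\end{remark}

\end{document}
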